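# Consistency of Constrained M-Estimators via Level-Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Royset and Wets proved that constrained $M$-estimators are strongly consistent when the loss is merely lower semicontinuous and has, locally, an integrable lower bound. Their argument establishes epi-convergence of the empirical losses and then invokes two theorems about epi-converging functions. We give a short proof of the full result that uses neither epi-convergence nor those theorems. It rests on one inclusion between level-sets. Levels above the minimum value show that cluster points of near-minimizers are minimizers. Levels below it lead to a formula for a tolerance under which the near-minimizers recover all minimizers. The same lemma gives the accompanying theorems on existence and on sieves.

## 1 Introduction

When an estimator is selected from a heavily constrained class, the true function may lie outside the class, the population problem may have many solutions, and the loss may have no integrable upper bound. The consistency theorem of Royset and Wets [12, Thm. 3.10] covers all of these situations at once. In this article, we derive it directly from the scalar strong law of large numbers.

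### 1.1 Setting and Challenges

Given iid observations $X^1,X^2,\dots$, a class $F$, a loss $\psi$, and penalties $\pi^n\ge 0$, let
$$
\varphi^n(f)=\frac1n\sum_{j=1}^n\psi(X^j,f)+\pi^n(f),\qquad \varphi(f)=\mathbb E[\psi(X^1,f)],\qquad v=\inf_F\varphi .
$$
The estimators are the members of
$$
\varepsilon^n\text{-}\operatorname{argmin}_F\varphi^n=\{f\in F \mid \varphi^n(f)\le \inf\nolimits_F\varphi^n+\varepsilon^n\}.
$$
The theorem makes two assertions. If $\varepsilon^n\to0$, then every cluster point of the estimators minimizes $\varphi$. If $F$ is compact and $v<\infty$, then for some $\varepsilon^n\to0$ the sets of estimators converge to the entire set of minimizers.

Direct proofs are classical for versions of the first assertion, typically with a compact or locally compact parameter space; see Wald [15], Huber [8], Pfanzagl [10], and [14, Thm. 5.14]. For the full theorem, the only route known to us passes through the epigraphical law of large numbers [1, 7, 9], of which [12, Prop. 7.1] gives a streamlined proof. Later work follows this route too [6, 13], and the self-contained alternative in [13, App. B] needs stronger assumptions. As carried out in [12], the route has six steps:

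1. Lower semicontinuity of $\varphi$, from an extension of Fatou's lemma.
2. The liminf-condition of epi-convergence, from infima over nested balls.
3. A recovery sequence at every point of $F$, from a countable dense subset of the epigraph of $\varphi$ and a closure argument.
4. Transfer of both conditions to the penalized functions.
5. A quoted theorem on near-minimizers under epi-convergence.
6. A quoted theorem on tight epi-convergence, which supplies the tolerances.

### 1.2 Contributions

We retain only the content of Step 2, stated as an inclusion between level-sets (Lemma 4.1). Step 1 falls out of its proof. Steps 3 and 4 disappear, because an estimator only has to be compared with countably many *fixed* members of $F$. Steps 5 and 6 are replaced by reading the inclusion at levels above and below $v$, and by the formula (4) for the tolerance. Fixed comparisons also suffice for sieves, since each member of the limiting class is eventually feasible in the relaxed sieve of [12].

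No generality is lost. The penalties only need to vanish pointwise, and the tolerances can be taken nonrandom. We do not reprove the epigraphical law, which says more than consistency requires.

The ingredients have a history. Bounding the loss by its infimum over a neighborhood and comparing with a fixed parameter are Wald's ideas [15]. A countable family of such infima is used by Korf and Wets [9] and in [12], and these are the arguments closest to ours. The description of epi-convergence by level-sets is due to Beer, Rockafellar, and Wets [2]. Slowly vanishing tolerances appear in [11, Thm. 7.31(c)], with rates for Fréchet means in [3], and (4) is a closed form of the usual diagonal argument. Our contribution is the reduction of the whole theorem to one lemma and one formula.

Section 2 illustrates the statement and its integrability assumption. Section 3 gives the results, and Section 4 contains all proofs.

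## 2 Motivation and Examples

Let $F=\{f_0,f_1\}$, $\psi(x,f_0)=0$, $\psi(x,f_1)=x$, and $\pi^n=0$. Write $\bar X^n$ for the sample mean.

### 2.1 Role of the Tolerance

If $X^1$ is standard normal, then both members of $F$ minimize $\varphi$, while almost surely only one minimizes $\varphi^n$. Both are retained exactly when $\varepsilon^n\ge|\bar X^n|$; compare [13, App. A]. Thus, the tolerance must cover the empirical optimality gap of each true minimizer. Formula (4) arranges this for countably many minimizers at once.

### 2.2 Role of Integrability

In [12], the local infima of the loss are required to have integrals exceeding $-\infty$, and a footnote sets $\infty-\infty=\infty$. Taken literally, this admits a standard Cauchy $X^1$, with $\varphi(f_1)=\infty$. But then $\bar X^n<0$ with probability $1/2$ for each $n$. With probability at least $1/2$, $f_1$ minimizes $\varphi^n$ infinitely often, and consistency fails.

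The assumption must therefore be read in the usual sense, that the negative part is integrable. The proof in [12] uses it in this sense when invoking the strong law, and we do the same.

## 3 Existence and Consistency

### 3.1 Assumptions and Tools

Throughout, $(F,d)$ is a nonempty complete separable metric space. In [12], $F$ is a closed set of upper semicontinuous functions under the Attouch-Wets distance. Such an $F$ is complete and separable, and its closed bounded subsets are compact [11, Prop. 4.45, Thm. 7.58]. Hence, a bounded class in [12] is a compact one here. No other property of that distance is needed.

The observations are defined on a complete probability space $(\Omega,\mathcal A,\mathbb P)$, and their common distribution defines a complete probability space $(S^0,\mathcal B^0,P^0)$. In sums, $\infty-\infty=\infty$. For a Borel set $U\subset F$, let
$$
\psi_U(x)=\inf_{g\in U}\psi(x,g).
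$$
The following assumptions are always in force.

- The loss $\psi:S^0\times F\to[-\infty,\infty]$ is a *random lsc function*: it is measurable for the product of $\mathcal B^0$ and the Borel sigma-algebra of $F$, and each $\psi(x,\cdot)$ is lower semicontinuous (lsc).
- The loss is *locally inf-integrable*: each $f\in F$ is the center of a ball $B$ for which $\psi_B$ has an integrable negative part.
- The penalties $\pi^n:F\to[0,\infty)$ satisfy $\pi^n(f)\to0$ for each $f\in F$.

The first two are those of [12]. The third is weaker than the requirement in [12] that $\pi^n(f^n)\to0$ along every convergent sequence.

Besides monotone convergence, we use two textbook facts, both of which also underlie the proof in [12].

**Projection theorem** [4, Thm. III.23]. If $(T,\mathcal T,\mu)$ is a complete probability space, then the projection on $T$ of a product-measurable subset of $T\times F$ belongs to $\mathcal T$.

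This makes $\psi_U$ measurable, because $\{\psi_U<t\}$ is the projection of $\{\psi<t\}\cap(S^0\times U)$.

**Strong law** [5, Sec. 2.4]. If $Z^1,Z^2,\dots$ are iid, extended real-valued, and have integrable negative parts, then $n^{-1}\sum_{j=1}^nZ^j\to\mathbb E[Z^1]\in(-\infty,\infty]$ almost surely.

In particular, for every countable $D\subset F$, almost surely
$$
\varphi^n(g)\to\varphi(g)\quad\text{for all } g\in D. \tag{1}
$$

For sets $A^n\subset F$, a point belongs to $\operatorname{OutLim}A^n$ if each of its neighborhoods meets infinitely many $A^n$. It belongs to $\operatorname{InnLim}A^n$ if each of its neighborhoods meets all but finitely many. Both limits are closed, and the inner is contained in the outer. We write $A^n\to A$ when both equal $A$. Level-sets are abbreviated as $\{\varphi\le\alpha\}$, and $\operatorname{argmin}_F\varphi=\{\varphi\le v\}$.

### 3.2 Existence

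The first result is [12, Thm. 3.4].

**3.1 Theorem** (existence). *If $F$ is compact, $\pi:F\to(-\infty,\infty]$ is lsc, and $\varepsilon\ge0$, then $\varepsilon\text{-}\operatorname{argmin}_F(\varphi+\pi)\neq\emptyset$ and $\inf_F(\varphi+\pi)>-\infty$.*

### 3.3 Consistency

The main result contains [12, Thm. 3.10].

**3.2 Theorem** (consistency). *Almost surely, both of the following hold.*

*(i) For every sequence $0\le\varepsilon^n\to0$,*
$$
\operatorname{OutLim}\big(\varepsilon^n\text{-}\operatorname{argmin}_F\varphi^n\big)\subset\operatorname{argmin}_F\varphi .
$$

*(ii) If $F$ is compact and $v<\infty$, then there is a sequence $0\le\varepsilon^n\to0$ such that*
$$
\varepsilon^n\text{-}\operatorname{argmin}_F\varphi^n\to\operatorname{argmin}_F\varphi .
$$

As in [12], the tolerances in (ii) may depend on the sample path. This dependence can be removed.

**3.3 Corollary** (nonrandom tolerances). *If $F$ is compact and $v<\infty$, then there is a nonrandom sequence $0<\eta^n\to0$ such that $\eta^n\text{-}\operatorname{argmin}_F\varphi^n\to\operatorname{argmin}_F\varphi$ almost surely.*

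The last result contains [12, Thm. 3.14]. For $C\subset F$, let $C_\delta=\{f\in F\mid\operatorname{dist}(f,C)\le\delta\}$.

**3.4 Theorem** (consistency; sieves). *Suppose that closed bounded subsets of $F$ are compact, $\delta>0$, and $F^n\subset F$ satisfy $F^n\to F^\infty$. Then, almost surely, for every sequence $0\le\varepsilon^n\to0$,*
$$
\operatorname{OutLim}\big(\varepsilon^n\text{-}\operatorname{argmin}_{F^n_\delta}\varphi^n\big)\subset\big\{f\in F^\infty_\delta\ \big|\ \varphi(f)\le\inf\nolimits_{F^\infty}\varphi\big\}.
$$
*When $F^\infty=F$, the right-hand side is $\operatorname{argmin}_F\varphi$.*

The proof in [12] selects a minimizer of $\varphi$ over $F^\infty$. Ours does not need one to exist.

## 4 Appendix: Intermediate Results and Proofs

**4.1 Lemma** (level-sets). *The function $\varphi$ is lsc and, almost surely,*
$$
\operatorname{OutLim}\{\varphi^n\le\alpha\}\subset\{\varphi\le\alpha\}\quad\text{for all }\alpha\in\mathbb R. \tag{2}
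$$

**Proof.** Fix a countable base of open sets for $F$. Let $\mathcal U$ consist of its members $U$ for which $\psi_U$ has an integrable negative part. By the strong law, almost surely
$$
\frac1n\sum_{j=1}^n\psi_U(X^j)\to\mathbb E[\psi_U(X^1)]\quad\text{for all }U\in\mathcal U. \tag{3}
$$

Suppose that $\varphi(f)>\alpha$. As a ball $B$ centered at $f$ shrinks, $\psi_B$ increases to $\psi(\cdot,f)$ by lower semicontinuity, and its negative part becomes integrable. Monotone convergence gives such a ball with $\mathbb E[\psi_B(X^1)]>\alpha$. Take a member $U$ of the base with $f\in U\subset B$. Since $\psi_U\ge\psi_B$, we have $U\in\mathcal U$ and $\mathbb E[\psi_U(X^1)]>\alpha$.

Thus $\varphi>\alpha$ throughout $U$, which proves that $\varphi$ is lsc. Moreover, on every sample path satisfying (3),
$$
\inf_U\varphi^n\ge\frac1n\sum_{j=1}^n\psi_U(X^j)>\alpha\quad\text{for all large }n.
$$
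The neighborhood $U$ of $f$ therefore meets only finitely many of the sets $\{\varphi^n\le\alpha\}$, and $f$ is not in their outer limit. ∎

**Proof of Theorem 3.1.** The functions $\varphi$ and $\pi$ are lsc and never equal $-\infty$. The same holds for their sum, which therefore attains its infimum on the compact set $F$. ∎

**Proof of Theorem 3.2.** Let $A=\operatorname{argmin}_F\varphi$. Choose a countable set $D\subset F$ that contains a dense subset of $A$ and has $\inf_D\varphi=v$. Fix a sample path on which (1) and (2) hold.

(i) *Levels above $v$.* If $v=\infty$, then $A=F$ and there is nothing to prove. Otherwise, let $\alpha>v$ be real and pick $g\in D$ with $\varphi(g)<\alpha$. By (1),
$$
\inf\nolimits_F\varphi^n+\varepsilon^n\le\varphi^n(g)+\varepsilon^n<\alpha\quad\text{for all large }n.
$$
The sets $\varepsilon^n\text{-}\operatorname{argmin}_F\varphi^n$ thus eventually lie in $\{\varphi^n\le\alpha\}$. By (2), their outer limit lies in $\{\varphi\le\alpha\}$. Intersecting over $\alpha>v$ gives (i).

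(ii) *Levels below $v$.* By Theorem 3.1, $A$ is nonempty and $v$ is finite. For $\alpha<v$, the right-hand side of (2) is empty. Since $F$ is compact, $\{\varphi^n\le\alpha\}$ must then be empty for all large $n$. Hence $\liminf_n\inf_F\varphi^n\ge v$.

List $D\cap A$ as $a_1,a_2,\dots$, with repetitions if necessary. Since $\varphi^n(a_k)\to v$ by (1), the nonnegative gaps
$$
\Delta^n_k=\varphi^n(a_k)-\inf\nolimits_F\varphi^n
$$
tend to zero as $n\to\infty$, for each $k$. Set
$$
\varepsilon^n=\sup_{k\ge1}\ \min\{1/k,\ \Delta^n_k\}. \tag{4}
$$
For every $m$, we have $\varepsilon^n\le\max\{1/m,\Delta^n_1,\dots,\Delta^n_m\}$, so $\varepsilon^n\to0$. For every $k$, eventually $\Delta^n_k\le1/k$, and then $\Delta^n_k\le\varepsilon^n$ by (4). That is, $a_k\in\varepsilon^n\text{-}\operatorname{argmin}_F\varphi^n$ for all large $n$.

The inner limit of these sets is closed and contains every $a_k$, so it contains $A$. By (i), their outer limit is contained in $A$. ∎

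**Proof of Corollary 3.3.** Let $\mu^n=\inf_{f\in F}n^{-1}\sum_{j=1}^n\psi(X^j,f)$, which is a random variable by the projection theorem. The first paragraph of the proof of (ii), applied with zero penalties, gives $\liminf\mu^n\ge v$ almost surely. In the definition of $\Delta^n_k$, replace $\inf_F\varphi^n$ by $\mu^n$. The gaps can only grow, and they still tend to zero. The proof of (ii) therefore goes through, and (4) now defines random variables $\varepsilon^n\to0$ almost surely.

Choose $N_1<N_2<\cdots$ with $\mathbb P(\sup_{n\ge N_m}\varepsilon^n>1/m)\le2^{-m}$. Set $\eta^n=1$ for $n<N_1$ and $\eta^n=1/m$ for $N_m\le n<N_{m+1}$. By the Borel-Cantelli lemma, almost surely $\varepsilon^n\le\eta^n$ for all large $n$. Thus the inner limit of $\eta^n\text{-}\operatorname{argmin}_F\varphi^n$ contains $A$, and Theorem 3.2(i) places the outer limit in $A$. ∎

**Proof of Theorem 3.4.** Choose a countable $D\subset F^\infty$ with $\inf_D\varphi=\inf_{F^\infty}\varphi$, and fix a sample path on which (1) and (2) hold. Let $f$ belong to the outer limit in the statement.

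For real $\alpha>\inf_{F^\infty}\varphi$, pick $g\in D$ with $\varphi(g)<\alpha$. Since $\operatorname{dist}(g,F^n)\to0$, the point $g$ itself lies in $F^n_\delta$ for all large $n$. Hence, eventually,
$$
\inf\nolimits_{F^n_\delta}\varphi^n+\varepsilon^n\le\varphi^n(g)+\varepsilon^n<\alpha,
$$
and (2) yields $\varphi(f)\le\alpha$. This proves that $\varphi(f)\le\inf_{F^\infty}\varphi$.

Finally, there are $n_1<n_2<\cdots$ and $f^k\in F^{n_k}_\delta$ with $f^k\to f$. Take $g^k\in F^{n_k}$ with $d(f^k,g^k)\le\delta+1/k$. The sequence $\{g^k\}$ is bounded and so has a cluster point. That point belongs to $F^\infty$ and is within $\delta$ of $f$, so $f\in F^\infty_\delta$. If $F^\infty=F$, then $F^\infty_\delta=F$, which gives the last claim. ∎
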